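\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\wh}{\widehat\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Volterra operators: a short proof]{A short proof of the criteria for Volterra type integration operators between weighted Bergman spaces and Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duan, Wang and Wang determined when the operator
\[
J_g f(z)=\int_0^z f(\zeta)g'(\zeta)\,d\zeta
\]
is bounded, and when it is compact, from a Bergman space $L^p_a(\omega)$ with a two-sided doubling weight into a Hardy space $H^q$. We give a short proof for all $0<p,q<\infty$. It starts from Calder\'on's area theorem and the independence of tent spaces from the aperture, and is otherwise elementary. One extremal choice of signs replaces the inequalities of Khinchine and Kahane. One telescoping sum replaces the duality and factorization of tent spaces.
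\end{abstract}

\maketitle

\section{Introduction}

Let $H(\D)$ be the space of analytic functions on the unit disk $\D$. Write $dA$ for normalized area measure on $\D$, and $d\xi$ or $|\cdot|$ for normalized arc length on the unit circle $\T$. By a \textit{weight} we mean a positive integrable function $\omega$ on $\D$. For $0<p<\infty$, the \textit{weighted Bergman space} $L^p_a(\omega)$ and the \textit{Hardy space} $H^p$ are the subspaces of $H(\D)$ on which, respectively,
\[
\|f\|_{L^p_a(\omega)}^p=\int_\D|f|^p\omega\,dA
\qquad\text{and}\qquad
\|f\|_{H^p}^p=\sup_{0\le r<1}\int_\T|f(r\xi)|^p\,d\xi
\]
are finite. Each $g\in H(\D)$ induces the \textit{Volterra type integration operator}
\[
J_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta,\qquad f\in H(\D).
\]

The action of $J_g$ between Hardy spaces was described by Pommerenke \cite{Po}, Aleman and Siskakis \cite{AS1}, and Aleman and Cima \cite{AC}. For Bergman spaces see \cite{AS2}. Wu \cite{Wu} studied $J_g:L^p_a(\omega)\to H^q$ for the standard weights $(1-|z|^2)^\alpha$, and Miihkinen, Pau, Per\"al\"a and Wang \cite{MPPW} settled the exponents that he left open. Compactness was treated by Chen, Pau and Wang \cite{CPW}, and general area operators by Lv, Pau and Wang \cite{LPW}. Duan, Wang and Wang \cite{DWW} extended the criteria to doubling weights. Fractional versions were obtained recently by Zhu and Guo \cite{ZG} and by Ding and Li \cite{DL}.

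The hardest part is the necessity of the conditions when $q<p$. In \cite{MPPW,LPW,DWW} it is proved by combining an atomic decomposition, the inequalities of Khinchine and Kahane, and duality and factorization theorems for tent spaces of sequences. Randomization and factorization are used again in \cite{ZG}, while \cite{DL} quotes the theorem of \cite{LPW}. Our purpose is to prove the results of \cite{DWW} without these tools.

For a radial weight put $\wh(z)=\int_{|z|}^1\omega(r)\,dr$. We write $\omega\in\mathcal D$ if there are $C_1,C_2>1$ and $C_3\ge1$ with
\begin{equation}\label{doubling}
C_1\,\wh\Big(1-\frac{1-r}{C_2}\Big)\le\wh(r)\le C_3\,\wh\Big(\frac{1+r}2\Big),\qquad 0\le r<1 .
\end{equation}

Three kinds of conditions occur in the criteria. Given $\gamma\in\mathbb R$ and a positive radial function $v$, a function $g\in H(\D)$ lies in the Bloch type space $\mathcal B^{\gamma,v}$ if $(1-|z|^2)^\gamma|g'(z)|/v(z)$ is bounded, and in $\mathcal B_0^{\gamma,v}$ if this quantity tends to $0$ as $|z|\to1$.

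For an arc $I\subseteq\T$ let $S(I)=\{r\xi:\xi\in I,\ 1-|I|\le r<1\}$. A positive measure $\mu$ is an \textit{$a$-Carleson measure} if $\mu(S(I))/|I|^a$ is bounded, and a \textit{vanishing} one if this quotient tends to $0$ with $|I|$. We omit $a$ when $a=1$.

Finally, let $\Gamma_\alpha(\xi)=\{z\in\D:|z-\xi|<(1+\alpha)(1-|z|)\}$ for $\alpha>0$, and $\Gamma=\Gamma_1$. For a positive Borel measure $\nu$ on $\D$, $0<t<\infty$ and $0<s\le\infty$, the \textit{tent space} $T^t_{s,\nu}$ is defined by the quasi-norm
\[
\|\phi\|_{T^t_{s,\nu}}=\Big(\int_\T\|\phi\|^t_{L^s(\Gamma(\xi),\nu)}\,d\xi\Big)^{1/t}.
\]

The main results of \cite{DWW} are the next two theorems. In both of them
\[
W(z)=\frac{(1-|z|^2)|g'(z)|}{\wh(z)^{1/p}},\qquad \gamma=1+\frac1q-\frac1p,
\]
and, for $p>2$,
\[
d\mu_g=|g'|^{\frac{2p}{p-2}}\frac{(1-|z|^2)^{\frac{p+2}{p-2}}}{\wh^{\frac2{p-2}}}\,dA,
\qquad
d\eta=\Big(\frac{(1-|z|^2)^2}{\wh}\Big)^{\frac2{p-2}}dA .
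\]

\begin{theorem}\label{bounded}
For $0<p,q<\infty$, $\omega\in\mathcal D$ and $g\in H(\D)$, the boundedness of $J_g:L^p_a(\omega)\to H^q$ is equivalent to the following condition.
\begin{description}
\item[(A)] For $p<q$, and for $p=q\le2$: $g\in\mathcal B^{\gamma,\wh^{1/p}}$.
\item[(B)] For $p=q>2$: $\mu_g$ is a Carleson measure.
\item[(C)] For $p>\max\{2,q\}$: $g'\in T^{pq/(p-q)}_{2p/(p-2),\,\eta}$.
\item[(D)] For $q<p\le2$: the function $\xi\mapsto\sup_{\Gamma(\xi)}W$ lies in $L^{pq/(p-q)}(\T)$.
\end{description}
\end{theorem}

\begin{theorem}\label{compact}
In the same four ranges, the compactness of $J_g:L^p_a(\omega)\to H^q$ is equivalent to the following condition.
\begin{description}
\item[(A)] $g\in\mathcal B_0^{\gamma,\wh^{1/p}}$.
\item[(B)] $\mu_g$ is a vanishing Carleson measure.
\item[(C)] $g'\in T^{pq/(p-q)}_{2p/(p-2),\,\eta}$.
\item[(D)] $\displaystyle\lim_{r\to1^-}\int_\T\sup_{z\in\Gamma(\xi),\,|z|\ge r}W(z)^{\frac{pq}{p-q}}\,d\xi=0$.
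\end{description}
\end{theorem}

A companion result in \cite{DWW} concerns the opposite direction. For a positive measure $\nu$ put $\widetilde\nu(\xi)=\int_{\Gamma(\xi)}(1-|z|^2)^{-1}d\nu(z)$.

\begin{theorem}\label{reverse}
With $p,q,\omega,g$ as above, set $d\nu_g=|g'|^q(1-|z|^2)^q\omega\,dA$.
\begin{description}
\item[(A)] For $p\le q$, the operator $J_g:H^p\to L^q_a(\omega)$ is bounded exactly when $\nu_g$ is a $q/p$-Carleson measure, and compact exactly when $\nu_g$ is a vanishing one.
\item[(B)] For $q<p$, its boundedness and its compactness are both equivalent to $\widetilde{\nu_g}\in L^{p/(p-q)}(\T)$.
\end{description}
\end{theorem}

\begin{remark}
Two steps account for the simplification. Lemma \ref{bang} produces a single function that is as large as prescribed at one point of every Whitney box. Applied at the points where $W$ is largest, it reduces both theorems, for all $p$ and $q$ at once, to one inequality for sequences. For $q<p$, formula \eqref{test} then gives an explicit sequence that is extremal for this inequality up to a constant. We also need no estimates for the reproducing kernels of $L^2_a(\omega)$, and no embedding theorem of Carleson or Dirichlet type is quoted in the proof of Theorems \ref{bounded} and \ref{compact}. Theorem \ref{reverse} already has a short proof in \cite{DWW}. We include it for completeness and follow the same route.
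\end{remark}

\begin{remark}
Several ingredients are borrowed. Testing on signed sums of kernels goes back to Luecking \cite{Lu2}, and lattice versions of our sequence inequality appear in \cite{MPPW,LPW,DWW}. The choice of signs in Lemma \ref{bang} is Bang's lemma from the plank problem \cite{Ba}, whose idea Nazarov \cite{Na} applied to the coefficient problem. The norm estimate in that lemma is the easy half of the atomic decomposition \cite{CR,PRS}. Dyadic inequalities such as Propositions \ref{A}--\ref{Dcase} belong to the theory developed by Verbitsky \cite{Ve} with maximal inequalities and Pisier's factorization, and we claim no novelty for their statements. The splitting in Case A is Hedberg's \cite{He}, and summation by parts along dyadic chains is a standard device; see for instance \cite{Ve2}. Compactness is read off from the norms of tails, as in \cite{DL}.
\end{remark}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $\omega$ and on the exponents involved, and $X\asymp Y$ if also $Y\lesssim X$. Both sides may be infinite.

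\section{From Bergman space into Hardy space}

We first reduce Theorems \ref{bounded} and \ref{compact} to a problem on sequences, and then solve that problem in the four cases. The only results we quote are the following two classical facts.

\begin{lemma}\label{classical}
\textup{(i)} \textup{(Calder\'on \cite{Ca}; see also \cite{FS,Pa}.)} If $0<q<\infty$, $F\in H(\D)$ and $F(0)=0$, then
\[
\|F\|_{H^q}^q\asymp\int_\T\Big(\int_{\Gamma(\xi)}|F'|^2dA\Big)^{q/2}d\xi .
\]

\textup{(ii)} \textup{(See \cite{CMS,Lu1}, and \cite{FS} for $s=\infty$.)} Replacing $\Gamma$ by $\Gamma_\alpha$ in the definition of $T^t_{s,\nu}$ gives an equivalent quasi-norm, with constants depending only on $\alpha,s,t$.
\end{lemma}

\subsection{Reduction to sequences}

Put $r_n=1-2^{-n}$, and $w_n=\wh(r_n)$ for $n\ge0$. Fix an integer $n_0$ with $2^{n_0}\ge C_2$. By \eqref{doubling}, $C_1w_{n+n_0}\le w_n\le C_3w_{n+1}$. Hence there are $\sigma,\tau>0$ such that
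\begin{equation}\label{weight}
2^{-\tau(m-n)}w_n\le w_m\lesssim2^{-\sigma(m-n)}w_n\quad(m\ge n),
\qquad
w_n\lesssim\int_{r_n}^{r_{n+n_0}}\omega(r)\,dr .
\end{equation}

In this section $I$ and $K$ denote half-open dyadic arcs of $\T$, including $\T$ itself. For $|I|=2^{-n}$ set $w_I=w_n$ and
\[
Q_I=\{r\xi:\xi\in I,\ r_n\le r<r_{n+1}\},\qquad
Q_I^*=\{z:\operatorname{dist}(z,Q_I)<|I|/4\}.
\]
The boxes $Q_I$ partition $\D$, and the sets $Q_I^*$ have bounded overlap. On $Q_I^*$ we have $r_{n-1}<|z|<r_{n+2}$, so that $1-|z|\asymp|I|$ and $\wh\asymp w_I$ there.

To a continuous function $\phi$ on $\D$ we attach the sequence $[\phi]$ with entries
\[
[\phi]_I=\max_{\overline{Q_I}}|\phi| .
\]
Let $d\lambda=(1-|z|^2)^{-2}dA$, so that $\lambda(Q_I)\asymp1$. Call $\phi$ \textit{admissible} if $\phi=|h|(1-|z|^2)^c\,\wh^{d}$ with $h\in H(\D)$ and $c,d\in\mathbb R$. For such $\phi$, the sub-mean value inequality on disks of radius $|I|/4$ gives
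\begin{equation}\label{local}
\|\phi\|_{L^u(Q_I,\lambda)}\lesssim[\phi]_I\lesssim\|\phi\|_{L^u(Q_I^*,\lambda)},\qquad0<u\le\infty .
\end{equation}

All sequences $y=(y_I)$ are nonnegative, and products are taken entrywise. Put
\[
\|y\|_{t,s}=\Big(\int_\T\big\|(y_I)_{I\ni\xi}\big\|_{\ell^s}^t\,d\xi\Big)^{1/t};
\qquad\text{in particular}\qquad
\|y\|_{p,p}^p=\sum_Iy_I^p|I| .
\]
The symbol $\chi_N$ stands for the indicator of $\{|z|\ge r_N\}$ when it multiplies a function, and for that of $\{I:|I|\le2^{-N}\}$ when it multiplies a sequence. Note that $\chi_0=\chi_{-1}=1$.

\begin{lemma}\label{cones}
If $\phi$ is admissible, $0<t<\infty$ and $0<s\le\infty$, then uniformly in $N\ge0$,
\[
\|\chi_N\phi\|_{T^t_{s,\lambda}}\lesssim\|\chi_N[\phi]\|_{t,s}\lesssim\|\chi_{N-1}\phi\|_{T^t_{s,\lambda}} .
\]
\end{lemma}

\begin{proof}
Let $\xi_I$ be the midpoint of $I$, and $\zeta_I=(1-|I|/2)\xi_I$. The set $Q_I^*\cup I$ has diameter $\lesssim|I|$. So for a large absolute constant $\alpha$,
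\[
Q_I\cap\Gamma(\xi)\ne\emptyset\ \Rightarrow\ \zeta_I\in\Gamma_\alpha(\xi),
\qquad\qquad
\xi\in I\ \Rightarrow\ Q_I^*\subset\Gamma_\alpha(\xi).
\]
By \eqref{local} and the first implication, $\|\chi_N\phi\|_{L^s(\Gamma(\xi),\lambda)}$ is dominated by the $\ell^s$ norm of $\chi_N[\phi]$ over $\{I:\zeta_I\in\Gamma_\alpha(\xi)\}$. After integration in $\xi$, Lemma \ref{classical}(ii) with $\nu=\sum\delta_{\zeta_I}$ lets us replace $\Gamma_\alpha$ by $\Gamma$. But $\zeta_I\in\Gamma(\xi)$ forces $|\xi-\xi_I|<3|I|/2$, and so $\xi\in I$. This proves the left inequality. The right one follows from \eqref{local}, bounded overlap, the second implication, and Lemma \ref{classical}(ii) with $\nu=\lambda$.
\end{proof}

The next two lemmas pass from functions to sequences and back.

\begin{lemma}\label{sampling}
Every $f\in H(\D)$ satisfies $\sum_I[f]_I^p\,w_I|I|\lesssim\|f\|^p_{L^p_a(\omega)}$. In particular, bounded subsets of $L^p_a(\omega)$ are locally uniformly bounded.
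\end{lemma}

\begin{proof}
The mean $\Phi(r)=\int_\T|f(r\xi)|^pd\xi$ increases with $r$. By \eqref{local},
\[
\sum_{|I|=2^{-n}}[f]_I^p|I|\lesssim2^n\int_{r_{n-1}<|z|<r_{n+2}}|f|^pdA\lesssim\Phi(r_{n+2}).
\]
By \eqref{weight}, $w_n\Phi(r_{n+2})\lesssim\int_{r_{n+2}}^{r_{n+2+n_0}}\Phi(r)\omega(r)\,r\,dr$. Now sum over $n$.
\end{proof}

\begin{lemma}\label{bang}
Choose any points $z_I\in\overline{Q_I}$. For each finitely supported sequence $y$ there is $f\in H(\D)$ such that
\[
w_I^{1/p}|f(z_I)|\ge y_I\quad\text{for all }I,
\qquad\qquad
\|f\|_{L^p_a(\omega)}\lesssim\|y\|_{p,p}.
\]
\end{lemma}

\begin{proof}
Fix an integer $M$ with $(M-2)p\ge2+\sigma+\tau$. Put $a_I=y_Iw_I^{-1/p}$ and
\[
f=\sum_I\eps_Ia_Ik_I^M,\qquad k_I(z)=\frac{1-|z_I|^2}{1-\overline{z_I}z},\qquad\eps_I=\pm1 .
\]

\textbf{Step 1: the signs.} Let $v_I=a_I(1-|z_I|^2)^M$. The matrix
\[
H_{IK}=v_Iv_K\operatorname{Re}\,(1-\overline{z_K}z_I)^{-M},
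\]
indexed by the support of $y$, is real and symmetric. Take signs that maximize $\sum_{I,K}\eps_I\eps_KH_{IK}$. Reversing one sign $\eps_I$ cannot increase this sum, so $\eps_I\sum_{K\ne I}\eps_KH_{IK}\ge0$. Therefore
\[
v_I|f(z_I)|\ge\eps_Iv_I\operatorname{Re}f(z_I)=\eps_I\sum_K\eps_KH_{IK}\ge H_{II}=v_Ia_I ,
\]
which is the first assertion.

\textbf{Step 2: the norm.} Let $z=r\xi$ with $r_m\le r<r_{m+1}$, and write $|I|=2^{-n}$, $n=n(I)$. Then
\begin{equation}\label{kernel}
|k_I(z)|\lesssim\min\{1,2^{m-n}\},\qquad
\sum_{|I|=2^{-n}}|k_I(z)|^2\lesssim1,\qquad
\int_\T|k_I(r\xi)|^2d\xi\le2|I| .
\end{equation}
The first bound holds because $|1-\overline{z_I}z|\ge\max\{1-|z_I|,1-r\}$. The second holds because $|1-\overline{z_I}z|\gtrsim(j+1)2^{-n}$ when $j$ arcs of length $2^{-n}$ separate $I$ from $\xi$. The integral in the third equals $(1-|z_I|^2)^2/(1-r^2|z_I|^2)$.

For nonnegative numbers and any $p>0$,
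\begin{equation}\label{trivial}
\Big(\sum c_Ix_I\Big)^p\le\Big(\sum c_I\Big)^p\sup x_I^p\le\Big(\sum c_I\Big)^p\sum x_I^p .
\end{equation}
Apply this with $c_I=2^{-\sigma|m-n|/(2p)}|k_I(z)|^2$, for which $\sum c_I\lesssim1$ by \eqref{kernel}. We get
\[
|f(z)|^p\lesssim\sum_Ia_I^p\,2^{\sigma|m-n|/2}|k_I(z)|^{(M-2)p}.
\]
By \eqref{weight} and \eqref{kernel}, $w_m|k_I(z)|^{\sigma+\tau}\lesssim2^{-\sigma|m-n|}w_n$. So our choice of $M$ gives
\[
w_m|f(z)|^p\lesssim\sum_Iy_I^p\,2^{-\sigma|m-n|/2}|k_I(z)|^2 .
\]
Integrate in $\xi$ by \eqref{kernel}, and use $\int_{r_m}^{r_{m+1}}\omega(r)\,dr\le w_m$. This yields
\[
\int_{r_m\le|z|<r_{m+1}}|f|^p\omega\,dA\lesssim\sum_I2^{-\sigma|m-n|/2}y_I^p|I| ,
\]
and summing over $m$ finishes the proof.
\end{proof}

Define the multiplier norm of a sequence $b$ by
\[
\|b\|_\M=\sup\big\{\|by\|_{q,2}:\|y\|_{p,p}\le1\big\}.
\]
By monotone convergence, finitely supported $y$ give the same supremum.

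\begin{proposition}\label{reduction}
For all $0<p,q<\infty$ we have $\|J_g\|_{L^p_a(\omega)\to H^q}\asymp\|[W]\|_\M$. Moreover, $J_g$ is compact if and only if $\|\chi_N[W]\|_\M\to0$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Let $b=[W]$, and choose $z_I\in\overline{Q_I}$ with $W(z_I)=b_I$. Lemmas \ref{classical}(i) and \ref{cones} show that $\|J_gf\|_{H^q}\asymp\|[W\wh^{1/p}f]\|_{q,2}$. Hence
\begin{equation}\label{sandwich}
\big\|\big(b_Iw_I^{1/p}|f(z_I)|\big)_I\big\|_{q,2}\lesssim\|J_gf\|_{H^q}\lesssim\big\|\big(b_Iw_I^{1/p}[f]_I\big)_I\big\|_{q,2}.
\end{equation}
Lemma \ref{sampling} and the right inequality give $\|J_g\|\lesssim\|b\|_\M$. Lemma \ref{bang} and the left inequality give the converse.

Suppose that $\|\chi_Nb\|_\M\to0$. Since $(1-\chi_N)b$ has finite support, $J_g$ is bounded. By Montel's theorem and Fatou's lemma, any sequence in the unit ball of $L^p_a(\omega)$ has a subsequence $(f_j)$ that converges locally uniformly to some $f$ in that ball. Then $[f_j-f]_I\to0$ for each $I$. So \eqref{sandwich} and Lemma \ref{sampling} give $\limsup_j\|J_g(f_j-f)\|_{H^q}\lesssim\|\chi_Nb\|_\M$ for every $N$. Thus $J_g$ is compact.

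Conversely, let $J_g$ be compact, so that $\|b\|_\M<\infty$. For each $N$ take a finitely supported $y$ with $\|y\|_{p,p}\le1$ and $\|\chi_Nby\|_{q,2}\ge\frac12\|\chi_Nb\|_\M$. Let $f$ be the function from Lemma \ref{bang}, and $h_N=z^Nf$. If $|I|\le2^{-N}$, then $|z_I|^N\ge1-N2^{-N}\ge\frac12$. So \eqref{sandwich} gives
\[
\|\chi_Nb\|_\M\lesssim\|J_gh_N\|_{H^q}.
\]
The functions $h_N$ are bounded in $L^p_a(\omega)$, and they tend to $0$ locally uniformly because of the factor $z^N$. The relatively compact sequence $(J_gh_N)$ therefore has no limit point in $H^q$ other than $0$, and $\|J_gh_N\|_{H^q}\to0$.
\end{proof}

It remains to compute $\|b\|_\M$ for an arbitrary sequence $b$. In the four propositions below, each side is the supremum of its values on the truncations $(1-\chi_N)b$. \textit{In their proofs we may therefore assume that $b$ has finite support.} From now on
\[
\frac1s=\max\Big\{\frac12-\frac1p,\,0\Big\},\qquad\text{and}\qquad\frac1t=\frac1q-\frac1p\quad\text{if }q<p .
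\]
We write $I'$ for the dyadic parent of $I$. Quantities indexed by $\T'$ are taken to be $0$.

\subsection{Case A}

\begin{proposition}\label{A}
If $p<q$ or $p=q\le2$, then $\|b\|_\M\asymp\sup_Ib_I|I|^{1/q-1/p}$.
\end{proposition}

\begin{proof}
The lower bound comes from sequences $y$ with one nonzero entry. For the upper bound, let the supremum be $1$ and let $\|y\|_{p,p}\le1$. If $p=q\le2$, use $\|\cdot\|_{\ell^2}\le\|\cdot\|_{\ell^p}$. If $p<q$, put $Y=Y(\xi)=\|(y_I)_{I\ni\xi}\|_{\ell^p}$. For $I\ni\xi$ we have $y_I\le\min\{Y,|I|^{-1/p}\}$. Summing two geometric series,
\[
\sum_{I\ni\xi}b_Iy_I\le\sum_{I\ni\xi,\ |I|\le Y^{-p}}|I|^{\frac1p-\frac1q}\,Y+\sum_{I\ni\xi,\ |I|>Y^{-p}}|I|^{-\frac1q}\lesssim Y^{p/q}.
\]
Thus $\|by\|_{q,2}^q\lesssim\int_\T Y^pd\xi\le1$.
\end{proof}

The number $[W]_I|I|^{1/q-1/p}$ is comparable to the maximum of $(1-|z|^2)^\gamma|g'|/\wh^{1/p}$ on $\overline{Q_I}$. So Propositions \ref{reduction} and \ref{A} give part (A) of both theorems.

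\subsection{Case B}

Let $\beta_K(b)=|K|^{-1}\sum_{I\subseteq K}b_I^s|I|$.

\begin{proposition}\label{B}
If $p=q>2$, then $\|b\|_\M^s\asymp\sup_K\beta_K(b)$.
\end{proposition}

\begin{proof}
Note that $2/p+2/s=1$. Fix $K$, and take $y_I=b_I^{s/p}$ for $I\subseteq K$ and $y_I=0$ otherwise. Then $b_I^2y_I^2=y_I^p=b_I^s$ for $I\subseteq K$. H\"older's inequality on $K$ gives
\[
|K|\beta_K(b)=\|by\|_{2,2}^2\le|K|^{2/s}\|by\|_{p,2}^2\le|K|^{2/s}\|b\|_\M^2\big(|K|\beta_K(b)\big)^{2/p},
\]
that is, $\beta_K(b)\le\|b\|_\M^s$.

Conversely, let $\sup_K\beta_K(b)=1$ and $\|y\|_{p,p}\le1$. Put
\[
U_I=\Big(\sum_{K\supseteq I}b_K^2y_K^2\Big)^{1/2},\qquad d_I=U_I^p-U_{I'}^p,\qquad E=\|by\|_{p,2}^p .
\]
Telescoping gives $E=\sum_Id_I|I|<\infty$ and
\[
\sum_Ib_I^sU_I^p|I|=\sum_Kd_K\sum_{I\subseteq K}b_I^s|I|\le E .
\]
By the mean value theorem, $d_I\le\frac p2\,y_I^2b_I^2U_I^{p-2}$. Since $(p-2)s/2=p$, H\"older's inequality yields
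\[
E\le\frac p2\Big(\sum_Iy_I^p|I|\Big)^{2/p}\Big(\sum_Ib_I^sU_I^p|I|\Big)^{2/s}\le\frac p2\,E^{2/s}.
\]
Hence $E\lesssim1$.
\end{proof}

Now take $b=[W]$. Since $d\mu_g=W^s(1-|z|^2)\,d\lambda$, \eqref{local} gives
\[
\mu_g(S(K))\lesssim|K|\beta_K(b)\lesssim\mu_g(S(2K)),
\]
where $2K$ is the concentric arc of length $\min\{1,2|K|\}$. Every Carleson square is covered by two dyadic ones of at most twice the side length. So $\mu_g$ is a Carleson measure exactly when $\beta_K(b)$ is bounded, and a vanishing one exactly when $\beta_K(b)\to0$ as $|K|\to0$. Also
\[
\sup_K\beta_K(\chi_Nb)=\sup_{|K|\le2^{-N}}\beta_K(b),
\]
because for a longer arc $K$ the number $\beta_K(\chi_Nb)$ is the average of $\beta_I(b)$ over the arcs $I\subset K$ of length $2^{-N}$. Propositions \ref{reduction} and \ref{B} now give part (B) of both theorems.

\subsection{Case C}

\begin{proposition}\label{C}
If $p>\max\{2,q\}$, then $\|b\|_\M\asymp\|b\|_{t,s}$.
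\end{proposition}

\begin{proof}
H\"older's inequality, first for the sum and then for the integral, gives $\|by\|_{q,2}\le\|b\|_{t,s}\|y\|_{p,p}$. For the converse, let $b\ne0$ and define
\begin{equation}\label{test}
G_I=\big\|(b_K)_{K\supseteq I}\big\|_{\ell^s},\qquad y_I=\big(G_I^t-G_{I'}^t\big)^{1/p}.
\end{equation}
We claim that
\begin{equation}\label{increment}
b_I^2y_I^2\asymp G_I^{2t/q}-G_{I'}^{2t/q}.
\end{equation}
This is clear if $G_I=0$. Otherwise, for fixed $u>0$ we have $1-x^u\asymp1-x^s$ on $[0,1]$, and hence $G_I^u-G_{I'}^u\asymp G_I^{u-s}b_I^s$. Use this with $u=t$ and with $u=2t/q$. Since $2s/p=s-2$ and $2t/p=2t/q-2$, we obtain
\[
b_I^2y_I^2\asymp b_I^{2+2s/p}G_I^{2(t-s)/p}=b_I^s\,G_I^{2t/q-s}\asymp G_I^{2t/q}-G_{I'}^{2t/q},
\]
as claimed.

Let $G(\xi)=\|(b_I)_{I\ni\xi}\|_{\ell^s}$. Both \eqref{test} and \eqref{increment} telescope along the arcs that contain $\xi$:
\[
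\sum_{I\ni\xi}y_I^p=G(\xi)^t,\qquad\Big(\sum_{I\ni\xi}b_I^2y_I^2\Big)^{q/2}\asymp G(\xi)^t .
\]
Therefore
\[
\|b\|_\M\ge\frac{\|by\|_{q,2}}{\|y\|_{p,p}}\asymp\Big(\int_\T G^t\,d\xi\Big)^{\frac1q-\frac1p}=\|b\|_{t,s}.\qedhere
\]
\end{proof}

Since $W^sd\lambda=|g'|^sd\eta$, Lemma \ref{cones} gives $\|[W]\|_{t,s}\asymp\|g'\|_{T^t_{s,\eta}}$. When this is finite, $\|\chi_N[W]\|_{t,s}\to0$ by dominated convergence, because $s<\infty$. Part (C) of both theorems follows from Propositions \ref{reduction} and \ref{C}.

\subsection{Case D}

Here $s=\infty$, and the same test sequence works.

\begin{proposition}\label{Dcase}
If $q<p\le2$, then $\|b\|_\M\asymp\|b\|_{t,\infty}$.
\end{proposition}

\begin{proof}
The upper bound follows from $\|\cdot\|_{\ell^2}\le\|\cdot\|_{\ell^p}$ and H\"older's inequality. For the lower bound, round each nonzero $b_I$ down to an integer power of $2$. This changes both sides by a factor of at most $2$. Define $G_I$ and $y_I$ by \eqref{test}. For each $I$, either $G_I=G_{I'}$ or $G_I=b_I\ge2G_{I'}$. In the first case both sides of \eqref{increment} vanish. In the second, both are comparable to $b_I^{2+2t/p}=b_I^{2t/q}$. So \eqref{increment} holds, and the proof ends as in Proposition \ref{C}.
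\end{proof}

Since $W$ is continuous and $\Gamma(\xi)$ is open,
\[
\|\chi_NW\|_{T^t_{\infty,\lambda}}^t=\int_\T\sup_{z\in\Gamma(\xi),\,|z|\ge r_N}W(z)^t\,d\xi .
\]
Thus Lemma \ref{cones} and Propositions \ref{reduction} and \ref{Dcase} give part (D). This completes the proof of Theorems \ref{bounded} and \ref{compact}.

\section{From Hardy space into Bergman space}

As in \cite{DWW}, Theorem \ref{reverse} is reduced to the classical embedding theorems for $H^p$ by a Littlewood--Paley formula of Pel\'aez and R\"atty\"a \cite{PR}. The notation of Section 2 gives a quick proof of that formula.

\begin{lemma}\label{LP}
If $\omega\in\mathcal D$, $0<q<\infty$, $F\in H(\D)$ and $F(0)=0$, then
\[
\int_\D|F|^q\omega\,dA\asymp\int_\D|F'|^q(1-|z|^2)^q\omega\,dA .
\]
\end{lemma}

\begin{proof}
For $c\ge0$ and $h\in H(\D)$,
\[
\int_\D|h|^q(1-|z|^2)^c\omega\,dA\asymp\sum_I[h]_I^q\,w_I|I|^{1+c}.
\]
Here $\lesssim$ holds because $\int_{Q_I}\omega\,dA\le2w_I|I|$. The reverse bound is proved as Lemma \ref{sampling}, since $1-r\asymp2^{-n}$ on $[r_{n+2},r_{n+2+n_0}]$. With $x_I=|I|[F']_I$, it therefore suffices to show that
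\[
\sum_I[F]_I^q\,w_I|I|\asymp\sum_Ix_I^q\,w_I|I| .
\]
Cauchy's estimate gives $x_I\lesssim\max\{[F]_K:Q_K\cap Q_I^*\ne\emptyset\}$. These arcs $K$ have $|K|\asymp|I|$, and each $K$ occurs for boundedly many $I$. This proves $\gtrsim$. Integration along radii gives $[F]_I\le\sum_{K\supseteq I}x_K$. By \eqref{trivial} and \eqref{weight},
\[
\sum_I[F]_I^q\,w_I|I|\lesssim\sum_Kx_K^q\sum_{I\subseteq K}\Big(\frac{|K|}{|I|}\Big)^{\sigma/2}w_I|I|\lesssim\sum_Kx_K^q\,w_K|K| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{reverse}]
For a positive measure $\nu$ on $\D$, let $C(\nu)$ be the best constant in $\int|f|^qd\nu\le C(\nu)\|f\|_{H^p}^q$. The theorems of Carleson and Duren \cite{Car,Du} and of Luecking \cite{Lu1} (see also \cite{Pa}) state that
\[
C(\nu)\asymp\sup_I\frac{\nu(S(I))}{|I|^{q/p}}\quad(p\le q),
\qquad
C(\nu)\asymp\|\widetilde\nu\|_{L^{p/(p-q)}(\T)}\quad(q<p),
\]
where $I$ now runs over all arcs. By Lemma \ref{LP}, $\|J_gf\|_{L^q_a(\omega)}^q\asymp\int|f|^qd\nu_g$. The boundedness criteria follow.

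If $C(\chi_N\nu_g)\to0$, the normal family argument in Proposition \ref{reduction} shows that $J_g$ is compact. For $q<p$, this limit follows from $\widetilde{\nu_g}\in L^{p/(p-q)}(\T)$ by dominated convergence. For $p\le q$, it follows from the vanishing Carleson condition. Indeed, if $|I|>2^{-N}$, then $S(I)\cap\{|z|\ge r_N\}$ is covered by at most $2^{N+1}|I|$ squares of side $2^{-N}$, and $2^{N}|I|\,2^{-Nq/p}\le|I|^{q/p}$.

Finally, let $J_g$ be compact and $p\le q$. For an arc $I$ with midpoint $\xi_I$ put $a=(1-|I|)\xi_I$ and $f_I(z)=(1-|a|^2)^{1/p}(1-\bar az)^{-2/p}$. These functions have norm $1$ in $H^p$ and tend to $0$ locally uniformly as $|I|\to0$. Hence
\[
\frac{\nu_g(S(I))}{|I|^{q/p}}\lesssim\int_\D|f_I|^qd\nu_g\asymp\|J_gf_I\|^q_{L^q_a(\omega)}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A. Aleman and J. A. Cima, \textit{An integral operator on $H^p$ and Hardy's inequality}, J. Anal. Math. 85 (2001), 157--176.

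\bibitem{AS1} A. Aleman and A. G. Siskakis, \textit{An integral operator on $H^p$}, Complex Variables Theory Appl. 28 (1995), 149--158.

\bibitem{AS2} A. Aleman and A. G. Siskakis, \textit{Integration operators on Bergman spaces}, Indiana Univ. Math. J. 46 (1997), 337--356.

\bibitem{Ba} T. Bang, \textit{A solution of the ``plank problem''}, Proc. Amer. Math. Soc. 2 (1951), 990--993.

\bibitem{Ca} A. P. Calder\'on, \textit{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. U.S.A. 53 (1965), 1092--1099.

\bibitem{Car} L. Carleson, \textit{Interpolations by bounded analytic functions and the corona problem}, Ann. of Math. 76 (1962), 547--559.

\bibitem{CPW} J. Chen, J. Pau and M. Wang, \textit{Essential norms and Schatten(-Herz) classes of integration operators from Bergman spaces to Hardy spaces}, Results Math. 76 (2021).

\bibitem{CMS} R. R. Coifman, Y. Meyer and E. M. Stein, \textit{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. 62 (1985), 304--335.

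\bibitem{CR} R. R. Coifman and R. Rochberg, \textit{Representation theorems for holomorphic and harmonic functions in $L^p$}, Ast\'erisque 77 (1980), 11--66.

\bibitem{DL} Y. Ding and S. Li, \textit{Fractional Volterra-type operators from weighted Bergman spaces to Hardy spaces}, arXiv:2612.05043.

\bibitem{DWW} Y. Duan, S. Wang and Z. Wang, \textit{Volterra type integration operators between weighted Bergman spaces and Hardy spaces}, arXiv:2107.01523.

\bibitem{Du} P. L. Duren, \textit{Extension of a theorem of Carleson}, Bull. Amer. Math. Soc. 75 (1969), 143--146.

\bibitem{FS} C. Fefferman and E. M. Stein, \textit{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem{He} L. I. Hedberg, \textit{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{Lu1} D. H. Luecking, \textit{Embedding derivatives of Hardy spaces into Lebesgue spaces}, Proc. London Math. Soc. 63 (1991), 595--619.

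\bibitem{Lu2} D. H. Luecking, \textit{Embedding theorems for spaces of analytic functions via Khinchine's inequality}, Michigan Math. J. 40 (1993), 333--358.

\bibitem{LPW} X. Lv, J. Pau and M. Wang, \textit{Boundedness of area operators on Bergman spaces}, arXiv:2103.02890.

\bibitem{MPPW} S. Miihkinen, J. Pau, A. Per\"al\"a and M. Wang, \textit{Volterra type integration operators from Bergman spaces to Hardy spaces}, J. Funct. Anal. 279 (2020), 108564.

\bibitem{Na} F. L. Nazarov, \textit{The Bang solution of the coefficient problem}, St. Petersburg Math. J. 9 (1998), 407--419.

\bibitem{Pa} J. Pau, \textit{Integration operators between Hardy spaces on the unit ball of $\mathbb C^n$}, J. Funct. Anal. 270 (2016), 134--176.

\bibitem{PR} J. \'A. Pel\'aez and J. R\"atty\"a, \textit{Bergman projection induced by radial weight}, Adv. Math. 391 (2021), 107950.

\bibitem{PRS} J. \'A. Pel\'aez, J. R\"atty\"a and K. Sierra, \textit{Atomic decomposition and Carleson measures for weighted mixed norm spaces}, J. Geom. Anal. 31 (2021), 715--747.

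\bibitem{Po} Ch. Pommerenke, \textit{Schlichte Funktionen und analytische Funktionen von beschr\"ankter mittlerer Oszillation}, Comment. Math. Helv. 52 (1977), 591--602.

\bibitem{Ve} I. E. Verbitsky, \textit{Imbedding and multiplier theorems for discrete Littlewood--Paley spaces}, Pacific J. Math. 176 (1996), 529--556.

\bibitem{Ve2} I. E. Verbitsky, \textit{Wolff's inequality for intrinsic nonlinear potentials and quasilinear elliptic equations}, arXiv:1812.03418.

\bibitem{Wu} Z. Wu, \textit{Volterra operator, area integral and Carleson measures}, Sci. China Math. 54 (2011), 2487--2500.

\bibitem{ZG} X. Zhu and F. Guo, \textit{Fractional Volterra-type operators from Bergman spaces with two-sided doubling weights to Hardy spaces}, arXiv:2609.15291.

\end{thebibliography}

\end{document}
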